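\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Definitions and Notation}
\numberwithin{equation}{thm}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\newcommand{\sO}{\mathscr O}\newcommand{\sF}{\mathscr F}
\newcommand{\sI}{\mathscr I}\newcommand{\sL}{\mathscr L}
\newcommand{\sV}{\mathscr V}\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bD}{\mathbb D}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}\newcommand{\bA}{\mathbb A}
\newcommand{\wt}{\widetilde}
\newcommand{\pH}{{}^p\mathcal H}\newcommand{\ptau}{{}^p\tau}
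\newcommand{\rdown}[1]{\lfloor #1\rfloor}
\newcommand{\rup}[1]{\lceil #1\rceil}
\DeclareMathOperator{\depth}{depth}\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Exc}{Exc}\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Derived irrational centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We enlarge the set of irrational centers of a pair by allowing Grothendieck duality and truncation to be applied any number of times before associated primes are taken. The resulting centers turn Kov\'acs's depth estimate into an equality. The main theorem says that on a semi-log canonical pair all of them are log canonical centers. Hence the depth of $\sO_X(-D)$, of the higher direct images from any log resolution, and of all their iterated deficiency modules is constant on the closed points of each log canonical stratum. We also show that the original irrational centers cannot give a bound better than $3$, which answers a question of Alexeev and Hacon.
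\end{abstract}
\maketitle

\section{Introduction}

Rational singularities are Cohen--Macaulay, so one expects the depth of a singularity to be governed by the higher direct images from a resolution. Let $\phi:(Y,D_Y)\to(X,D)$ be a log resolution of a reduced pair. Kov\'acs calls the closures of the associated points of $R^q\phi_*\sO_Y(-D_Y)$, $q>0$, the \emph{irrational centers} relative to $\phi$. His main theorem \cite[5.3]{Kov11} is that
$$\depth_x\phi_*\sO_Y(-D_Y)\geq\min(3,\codim_Xx)$$
unless $x$ is the generic point of such a center. He also proves that for a suitable resolution of an lc pair the irrational centers are lc centers \cite[6.3]{Kov11}.

For lc pairs more is known. The bound $\min(3,\codim_Xx)$ for $\sO_X$ goes back to Alexeev and Fujino \cite{Ale08,Fuj17}. Koll\'ar \cite[Theorem 3]{Kol11} proved it on slc pairs for a large class of divisorial sheaves. For the structure sheaf of a normal variety, Alexeev and Hacon \cite[1.5]{AH12} went beyond $3$. If all lc centers have dimension at least $d\leq\dim X-2$, they show that at closed points $\sO_X$ has depth at least $d+2$ and $R^q\phi_*\sO_Y$ has depth at least $d+1-q$. They ask whether irrational centers can replace lc centers in this statement \cite[1.6]{AH12}. The depth at an isolated lc center was determined by Chou \cite{Cho13}.

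The purpose of this article is to replace these estimates by equalities. A \emph{descendant} of a complex is anything obtained from it by finitely many shifts, truncations and Grothendieck duals. A \emph{derived center} of the complex is the closure of an associated point of a descendant that is a sheaf. The \emph{derived irrational centers} of $(X,D)$ relative to $\phi$ are the derived centers of $\tau_{>0}R\phi_*\sO_Y(-D_Y)$. For arbitrary pairs, an elementary argument gives the following form of Kov\'acs's theorem.

\begin{thm}[see Theorem \ref{thm:general}]\label{intro:1}
Let $(X,D)$ be a reduced pair and $\sF=\phi_*\sO_Y(-D_Y)$. Then
$$\depth_x\sF=\min_Z\,\{\codim_Xx,\ \depth_z\sF+\codim_Zx\},$$
where $Z=\overline{\{z\}}$ runs over the derived irrational centers containing $x$. Moreover, $\depth_x\sF<\min(3,\codim_Xx)$ if and only if $\codim_Xx\geq3$ and $x$ is an associated point of $R^1\phi_*\sO_Y(-D_Y)$.
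\end{thm}

The additional centers are necessary, and the answer to the question of Alexeev and Hacon is negative.

\begin{thm}[see Theorem \ref{thm:example}]
For every $d\geq2$ there is an lc pair $(X,\Delta)$ of dimension $d+2$ such that the only irrational center of $X$ is isomorphic to $\bA^d$, but $\sO_X$ has depth $3$ at a closed point.
\end{thm}

The main result locates the derived centers. We count the irreducible components of $X$ among the lc centers.

\begin{thm}[see Theorem \ref{thm:main}]\label{intro:main}
Let $(X,\Delta)$ be an slc pair. Let $D$ be a Weil divisor with no component in $\Sing X$ such that $D-\Delta'$ is $\bQ$-Cartier for some $0\leq\Delta'\leq\Delta$. Then every derived center of each of the following is an lc center of $(X,\Delta)$: the sheaf $\sO_X(-D)$, the complex $R\phi_*\sO_Y(-D_Y)$ for any log resolution $\phi$, and the structure sheaf and the ideal sheaf of any union of lc centers.
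\end{thm}

The divisors allowed here are those of \cite{Kol11}. They include $-K_X$ and every reduced $D\leq\rdown\Delta$. In the latter case $D_Y$ is the strict transform; for the general case see \eqref{eq:DY}.

\begin{thm}[see Corollary \ref{cor:depth}]\label{intro:depth}
Let $\sF$ be a sheaf that is a descendant of one of the objects in Theorem \ref{intro:main}. Let $x\in X$ be any point and $Z=\overline{\{z\}}$ the smallest lc center containing it. Then
$$\depth_x\sF=\depth_z\sF+\codim_Zx.$$
In particular,
\begin{align*}
\depth_x\sO_X(-D)&\geq\min(2+\codim_Zx,\ \codim_Xx),\\
\depth_xR^q\phi_*\sO_Y(-D_Y)&\geq\codim_Zx\qquad\text{for all $q$.}
\end{align*}
\end{thm}

Both inequalities are sharp. The first contains the estimates for lc and slc pairs quoted above. Already for $D=0$, the second improves the bound $d+1-q$ of \cite{AH12} to $d$. For ideal sheaves of unions of lc centers we also compute the depth by a formula of Hochster's type (Corollary \ref{cor:hochster}). Finally, we show that all iterated deficiency modules are flat in one-parameter locally stable families (Corollary \ref{cor:flat}).

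The difficulty in Theorem \ref{intro:main} is that truncation is not an exact functor, so one cannot argue by d\'evissage of coherent sheaves. Instead we lift the complexes in question to mixed Hodge modules along the functor $\Phi=\gr^F_0\DR$. This functor always matches perverse truncation with truncation of the Grothendieck dual. On an slc pair we construct a subcategory on which it also matches constructible truncation with ordinary truncation. Then every descendant lifts.

The idea of locating associated primes on lc pairs through the supports of the simple factors of a mixed Hodge module appears in Park's proof \cite{Par23} that lc singularities are Du Bois \cite{KK10}. A filtration by the dimension of the centers, combined with Hodge theory, is used in \cite{AH12}. The models for our subcategory are Yanagawa's squarefree modules \cite{Yan00} and the Riemann--Hilbert functor of Bhatt and Lurie \cite{BL19}. For $F$-pure rings, the associated primes of the deficiency modules of the ring are known to be compatible ideals \cite{DGN17}. We do not use reduction modulo $p$, since lc singularities are only conjectured to be of dense $F$-pure type.

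\begin{nota}\label{notation}
Varieties are reduced, separated and of finite type over $\bC$, and boundaries have rational coefficients. We follow \cite{Kol13} for lc, dlt and slc pairs, and \cite{Kov11} for reduced pairs and log resolutions. In particular, the exceptional set of a log resolution is a divisor, and its union with the strict transform of the boundary is snc. A \emph{stratum} of an snc divisor on $Y$ is an irreducible component of an intersection of some of its components. The components of $Y$ count as strata.

We write $\dim x=\dim\overline{\{x\}}$ and $\bD=R\mathcal Hom_X(-,\omega_X^\bullet)$. The zero module has depth $\infty$. By local duality (see \cite[3.2]{Kov11}), for every coherent sheaf $\sF$,
\begin{equation}\label{eq:depth}
\depth_x\sF+\dim x=\inf\{i\mid x\in\supp h^{-i}(\bD\sF)\}.
\end{equation}
The sheaves $h^{-i}(\bD\sF)$ are the \emph{deficiency modules} of $\sF$.
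\end{nota}

We will use the torsion-freeness theorem of Koll\'ar, Ambro and Fujino in the following form.

\begin{thm}[{\cite[3.2]{Amb03}, \cite[Chapter 5]{Fuj17}}]\label{thm:AF}
Let $g:Y\to V$ be proper with $Y$ smooth. Let $B$ be a $\bQ$-divisor on $Y$ with snc support and coefficients in $[0,1]$, and let $N\sim_{\bQ,g}K_Y+B$ be a Cartier divisor. Then every associated point of $R^qg_*\sO_Y(N)$ is the generic point of the image of a stratum of $\rdown B$. In particular, if $g$ is birational, $V$ is normal, and no such stratum lies in $\Exc(g)$, then $R^qg_*\sO_Y(N)=0$ for $q>0$.
\end{thm}

\section{Derived irrational centers}

\subsection{Basic definitions}

\begin{defn}
Let $\mathsf K\in D^b_{\rm coh}(X)$. The \emph{descendants} of $\mathsf K$ form the smallest class of complexes that contains $\mathsf K$ and is closed under isomorphisms, shifts, the truncations $\tau_{\leq q}$ and $\tau_{>q}$, and $\bD$. A \emph{derived center} of $\mathsf K$ is the closure of an associated point of a sheaf in this class. If $\phi:(Y,D_Y)\to(X,D)$ is a log resolution of a reduced pair, then the derived centers of $\tau_{>0}R\phi_*\sO_Y(-D_Y)$ are the \emph{derived irrational centers} of $(X,D)$ relative to $\phi$.
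\end{defn}

These notions commute with restriction to open sets and with closed embeddings. Every irrational center is a derived irrational center, and the two kinds of centers have the same union.

\subsection{Depth on arbitrary pairs}

The second part of the next theorem is the familiar Leray argument of \cite{Ale08}, \cite[4.1]{AH12} and \cite[5.3]{Kov11}. Taking $r=1$ gives Theorem \ref{intro:1}.

\begin{thm}\label{thm:general}
Let $\phi:(Y,D_Y)\to(X,D)$ be a log resolution of a reduced pair. Put $\sF=\phi_*\sO_Y(-D_Y)$ and $\mathscr R^q=R^q\phi_*\sO_Y(-D_Y)$, and let $x\in X$.
\begin{enumerate}
\item The depth of $\sF$ at $x$ is the minimum of $\codim_Xx$ and the numbers $\depth_z\sF+\codim_Zx$, where $Z=\overline{\{z\}}$ is a derived irrational center containing $x$.
\item Let $r\geq1$ and assume that $\mathscr R^q_x=0$ for $0<q<r$. Then $\depth_x\sF\geq\min(r+1,\codim_Xx)$. If $\codim_Xx\geq r+2$, then equality holds if and only if $x$ is an associated point of $\mathscr R^r$.
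\end{enumerate}
\end{thm}

\begin{proof}
Let $n=\dim X$ and $\mathsf R=\tau_{>0}R\phi_*\sO_Y(-D_Y)$. By Grothendieck duality and Grauert--Riemenschneider vanishing for pairs \cite[2.9]{Kov11}, the dual of $R\phi_*\sO_Y(-D_Y)$ is $\phi_*\omega_Y(D_Y)[n]$. Hence
$$h^{-i}(\bD\sF)\simeq h^{-i+1}(\bD\mathsf R)\qquad\text{for $i<n$.}$$
Put $t=\depth_x\sF+\dim x\leq n$. By \eqref{eq:depth}, $t\leq\depth_z\sF+\dim z$ whenever $x\in\overline{\{z\}}$. If $t<n$, then some associated point $z$ of $h^{-t}(\bD\sF)$ specializes to $x$. For this $z$ equality holds, and its closure is a derived center of $\mathsf R$. This proves (1).

By local duality the same isomorphisms give $H^i_x(\sF_x)\simeq H^{i-1}_x(\mathsf R_x)$ for $i<\codim_Xx$. The latter group is zero for $i\leq r$ and equals $H^0_x(\mathscr R^r_x)$ for $i=r+1$. This proves (2).
\end{proof}

\subsection{An example}

No assumption on the dimension of the ordinary irrational centers improves the second part of Theorem \ref{thm:general}.

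\begin{thm}\label{thm:example}
Let $r\geq1$ and $d\geq2$. There are an lc pair $(X,\Delta)$ of dimension $r+d+1$ with $\rdown\Delta=0$, a closed subvariety $Z\simeq\bA^d$, and a closed point $v\in Z$, such that for a resolution $\phi:Y\to X$,
$$R^r\phi_*\sO_Y\simeq\sI_{v\subseteq Z},\qquad R^q\phi_*\sO_Y=0\ \text{ for $q\neq0,r$},\qquad\depth_v\sO_X=r+2.$$
In particular, $Z$ is the only irrational center of $X$.
\end{thm}

\begin{proof}
Let $S=(x_0F+G=0)\subset\bP^{r+2}$, where $F$ and $G$ are general forms of degrees $r+2$ and $r+3$ in $x_1,\dots,x_{r+2}$. Then $\omega_S\simeq\sO_S$. The only singular point of $S$ is $p=(1:0:\dots:0)$, and projection from $p$ shows that $S$ is a rational variety. The blow-up $\pi:\wt S\to S$ of $p$ is a resolution. Its exceptional divisor is the $r$-dimensional Calabi--Yau hypersurface $(F=0)$, with discrepancy $-1$ and conormal bundle $\sO(1)$. Thus $S$ is lc, and the only non-zero higher direct image of $\sO_{\wt S}$ is $R^r\pi_*\sO_{\wt S}\simeq\bC_p$.

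Let $X$ be the normal affine cone over $S\times\bP^{d-1}$ polarized by $\sO(1,1)$. Let $v$ be its vertex and $Z$ the cone over $\{p\}\times\bP^{d-1}$. Let $\Delta$ be one half of the cone over $S\times H$, where $H\subset\bP^{d-1}$ is a smooth hypersurface of degree $2d$. Being a cone over an lc Calabi--Yau pair, $(X,\Delta)$ is lc \cite[3.1]{Kol13}.

Take for $Y$ the total space of the pull-back of $\sO(-1,-1)$ to $\wt S\times\bP^{d-1}$. Then
$$H^q(Y,\sO_Y)=\bigoplus_{k\geq0}H^q(\wt S,\pi^*\sO_S(k))\otimes H^0(\bP^{d-1},\sO(k)).$$
Let $q>0$. The term $k=0$ vanishes because $\wt S$ is rational. For $k>0$ the sheaf $\sO_S(k)$ has no higher cohomology, so the first factor is $H^0(S,R^q\pi_*\sO_{\wt S}\otimes\sO_S(k))$. This gives the asserted direct images.

Finally, $H^{i+1}_v(\sO_X)=\bigoplus_{k\in\mathbb Z}H^i(S\times\bP^{d-1},\sO(k,k))$ for $i>0$. By the K\"unneth formula, the only non-zero term with $0<i<r+d$ has $k=0$ and $i=r+1$. Hence $\depth_v\sO_X=r+2$.
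\end{proof}

For $r=1$ we have $\depth_v\sO_X=3<d+2$ and $\depth_vR^1\phi_*\sO_Y=1<d$. So both conclusions of \cite[1.5]{AH12} fail if lc centers are replaced by irrational centers.

\section{Hodge modules and duality}

\subsection{Effective complexes}

Let $P$ be a smooth variety and $\bK\subset\bC$ a number field. Let $\mathsf D(P)$ be the category obtained from Saito's $D^b\mathrm{MHM}(P)$ \cite{Sai90} by extending scalars to $\bK$ and adjoining direct summands. The field is needed only to split cyclic covers into eigenspaces. The usual functors and the decomposition theorem carry over. Every object has an underlying complex of filtered right $\mathscr D_P$-modules with strict differentials, on which $\bK$ acts through $\bC$. The duality of $\mathsf D(P)$ is also denoted by $\bD$.

We write $\ptau,\pH$ for the perverse t-structure and $\tau,\cH$ for the constructible one \cite[4.6]{Sai90}. The \emph{constituents} of $M$ are the simple subquotients of the modules $\pH^i(M)$. For a locally closed embedding $\iota:V\to P$ put $M_V=\iota_!\iota^*M$. This operation commutes with $\tau$.

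The exact functors $\gr^F_p\DR:\mathsf D(P)\to D^b_{\rm coh}(P)$ are indexed so that $\gr^F_{-p}\DR\bK_P=\Omega^p_P[-p]$. We use three standard facts from \cite{Sai88,Sai90}; see \cite[3.1, 3.2, 3.4]{Par23}.
\begin{itemize}
\item They commute with proper direct images.
\item $\bD\circ\gr^F_p\DR\simeq\gr^F_{-p}\DR\circ\,\bD$.
\item If $j$ is an open embedding and $\gr^F_p\DR N=0$ for all $p<k$, then the same holds for $j_!N$ and $j_*N$.
\end{itemize}

\begin{defn}
Put $\Phi=\gr^F_0\DR$. An object $M$ is \emph{effective} if $\gr^F_p\DR M=0$ for all $p>0$. It is \emph{null} if in addition $\Phi(M)=0$. For a closed point $i_x:\{x\}\to P$ put $\sigma_x(M)=\gr_F^0(i_x^*M)$, a complex of vector spaces.
\end{defn}

\begin{lem}\label{lem:hodge}
Let $M\in\mathsf D(P)$.
\begin{enumerate}
\item $M$ is effective (resp.\ null) if and only if all its constituents are. The functor $\bD\Phi$ is exact from effective mixed Hodge modules to coherent sheaves, and for effective $M$,
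$$\bD\Phi(\ptau_{\leq i}M)\simeq\tau_{\geq-i}\bD\Phi(M),\qquad\bD\Phi(\ptau_{>i}M)\simeq\tau_{<-i}\bD\Phi(M).$$
\item Let $A$ be simple, effective and non-null, with support $Z$. Then the generic point of $Z$ is the only associated point of $\bD\Phi(A)$. Near a general $x\in Z$, the complex $\Phi(A)$ is a non-zero vector bundle on $Z$ placed in degree $-\dim Z$, with fiber $\sigma_x(A)$.
\item If $M$ is effective (resp.\ null), then so are $M_V$ for $V$ locally closed and $i_*i^!M$ for $i$ a closed embedding.
\item $M$ is effective (resp.\ null) if and only if $i_x^*M$ is so for every closed point $x$.
\item If $M$ is effective and $h^q(\Phi(M))_x=0$, then $h^q(\sigma_x(M))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N=\bD M$, which we may assume is not zero.

(1) Let $k$ be the least integer such that $F_k\,\pH^i(N)\neq0$ for some $i$. By strictness, $\gr^F_p\DR N=0$ for $p<k$, and $\gr^F_k\DR N\simeq F_kN$ has cohomology sheaves $F_k\,\pH^i(N)$. Thus $M$ is effective if and only if $k\geq0$, and null if and only if $k>0$. In the effective case $\bD\Phi(M)\simeq F_0N$. The claims follow because $F_p$ is exact on mixed Hodge modules.

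(2) We have $\bD\Phi(A)=F_0\bD A\subseteq\bD A$, and $\bD A$ has strict support $Z$. So no non-zero local section has smaller support. Near a general point of $Z$ we have $A=\mathbb V[\dim Z]$ for a variation of Hodge structure $\mathbb V$ with $\gr^p_F\mathbb V=0$ for $p<0$. There $\Phi(A)=\gr^0_F\mathbb V[\dim Z]$.

(3) By duality, the third fact above shows that $j_!j^*$ and $j_*j^*$ preserve both properties. Now use the two localization triangles.

(4) One implication is contained in (3). For the other, after a Tate twist it suffices to show that if $M$ is effective and not null, then $\sigma_x(M)\neq0$ for some $x$. Among the supports of the non-null constituents choose $Z$ of maximal dimension $d$, and let $x\in Z$ be general. Let $A$ be any constituent. By (2) and (3), $\sigma_x(A)$ is concentrated in degree $-d$, and it is non-zero exactly when $A$ is non-null with support $Z$. It follows that $h^{i-d}\sigma_x(M)\simeq h^{-d}\sigma_x(\pH^iM)$, and that this is non-zero for some $i$.

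(5) Let $N'=\bD(M_{\{x\}})=i_{x*}i_x^!N$. Taking local cohomology of the underlying complexes of $\sO_P$-modules gives a commutative diagram
$$\begin{CD}
H^{-q}_x(F_0N')@>>>H^{-q}_x(F_0N)\\
@VVV @VVV\\
H^{-q}_x(N')@>{\simeq}>>H^{-q}_x(N).
\end{CD}$$
The bottom map is an isomorphism because the cone of $N'\to N$ is a derived direct image from $P\setminus\{x\}$. The left map is the inclusion $F_0\,\pH^{-q}(N')\subseteq\pH^{-q}(N')$. So the top map is injective. By local duality, its source is dual to $h^q(\sigma_x(M))$ and its target is the Matlis dual of $h^q(\Phi(M))_x$.
\end{proof}

By (4), constructible truncations of effective objects are effective. Also by (4), a morphism of effective objects that induces an isomorphism on every $\sigma_x$ has a null cone.

\subsection{Tame complexes}\label{ssec:tame}

Let $X\subseteq P$ be closed. Let $\cZ$ be a finite set of irreducible closed subsets with union $X$, such that the intersection of any two members is a union of members. Let $W_k$ be the union of the members of dimension at most $k$, and put
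$$Z^\circ=Z\setminus W_{\dim Z-1},\qquad X_k=W_k\setminus W_{k-1}=\coprod_{\dim Z=k}Z^\circ.$$

\begin{defn}\label{def:tame}
A set $\cA$ of isomorphism classes of simple, effective, non-null mixed Hodge modules is \emph{admissible} if every $A\in\cA$ satisfies the following.
\begin{enumerate}
\item[(a)] The support $Z$ of $A$ belongs to $\cZ$.
\item[(b)] The non-null constituents of $A_{Z^\circ}$ belong to $\cA$.
\item[(c)] The cohomology sheaves of $\Phi(A_{Z^\circ})$ have no associated point other than the generic point of $Z$.
\end{enumerate}
An effective complex supported on $X$ is \emph{tame} if its non-null constituents belong to an admissible set.
\end{defn}

A union of admissible sets is admissible. So the tame complexes form a triangulated subcategory, closed under direct summands and perverse truncation. It contains the null complexes supported on $X$. By (c) and Lemma \ref{lem:hodge}(2), $\Phi(A_{Z^\circ})$ is concentrated in degree $-\dim Z$.

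\begin{prop}\label{prop:tame}
Let $M$ be tame.
\begin{enumerate}
\item $M_{X_k}$ and $M_{Z^\circ}$ are tame for all $k$ and all $Z\in\cZ$.
\item $\tau_{\leq q}M$ and $\tau_{>q}M$ are tame, and $\Phi$ takes them to $\tau_{\leq q}\Phi(M)$ and $\tau_{>q}\Phi(M)$.
\item Every derived center of $\Phi(M)$ belongs to $\cZ$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We show that $M_{W_k}$ is tame, by induction on $d=\dim\supp M$. By Lemma \ref{lem:hodge}(3) we may assume that $M=A$ lies in an admissible set. Let $Z$ be its support. If $d\leq k$, then $A_{W_k}=A$. Otherwise $A_{W_k}=(A_{W_{d-1}})_{W_k}$. Here $A_{W_{d-1}}$ is the cone of $A_{Z^\circ}\to A$, so it is tame by (b), and induction applies. The triangle $M_{X_k}\to M_{W_k}\to M_{W_{k-1}}$ now shows that $M_{X_k}$ is tame. So are its direct summands $M_{Z^\circ}$.

(2) First consider $N=M_{X_k}$, and let $A$ be a constituent of $N$. Then $\Phi(A_{X_k})=0$ unless $A$ is non-null and its support $Z$ has dimension $k$. In that case $\Phi(A_{X_k})=\Phi(A_{Z^\circ})$ is concentrated in degree $-k$. Therefore in the triangle of tame complexes
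$$N'=(\ptau_{\leq q+k}N)_{X_k}\longrightarrow N\longrightarrow N''=(\ptau_{>q+k}N)_{X_k}\overset{+1}{\longrightarrow}$$
the complex $\Phi(N')$ lies in degrees $\leq q$ and $\Phi(N'')$ lies in degrees $>q$. We also see that
\begin{equation}\label{eq:ext}
\text{each $h^q\Phi(M_{X_k})$ is an iterated extension of sheaves $\Phi(A_{Z^\circ})[-k]$.}
\end{equation}
By Lemma \ref{lem:hodge}(5), $\sigma_x(N')$ lies in degrees $\leq q$ and $\sigma_x(N'')$ lies in degrees $>q$, for every $x$. Since $\sigma_x$ commutes with $\tau$, all four morphisms
$$N'\longleftarrow\tau_{\leq q}N'\longrightarrow\tau_{\leq q}N,\qquad\tau_{>q}N\longrightarrow\tau_{>q}N''\longleftarrow N''$$
induce isomorphisms on every $\sigma_x$. So their cones are null. Hence $\tau_{\leq q}N$ and $\tau_{>q}N$ are tame, and their images under $\Phi$ are $\Phi(N')$ and $\Phi(N'')$.

In general, $\tau_{\leq q}M$ is an iterated extension of the complexes $(\tau_{\leq q}M)_{X_k}=\tau_{\leq q}(M_{X_k})$. So it is tame and $\Phi(\tau_{\leq q}M)$ lies in degrees $\leq q$. In the same way $\tau_{>q}M$ is tame and $\Phi(\tau_{>q}M)$ lies in degrees $>q$. Thus $\Phi$ takes the truncation triangle of $M$ to that of $\Phi(M)$.

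(3) Consider the class of complexes $\Phi(N)$ and $\bD\Phi(N)$ with $N$ tame. It is closed under shifts and $\bD$. Complexes of the first kind are closed under truncation by (2), and those of the second kind by Lemma \ref{lem:hodge}(1). So the class contains all descendants of $\Phi(M)$. Let $\sF$ be a sheaf in it.

If $\sF=\bD\Phi(N)$, we may replace $N$ by $\pH^0(N)$. Then $\sF$ is an iterated extension of sheaves $\bD\Phi(A)$ with $A$ in an admissible set. By (a) and Lemma \ref{lem:hodge}(2), its associated points are generic points of members of $\cZ$.

If $\sF=\Phi(N)$, we may replace $N$ by $\cH^0(N)$. By (1) and (2) the $\Phi(N_{X_k})$ are then sheaves, and $\sF$ is an iterated extension of them. We conclude by \eqref{eq:ext} and (c).
\end{proof}

\section{Tame complexes on semi-log canonical pairs}\label{sec:slc}

In this section $(X,\Delta)$ is an affine slc pair of dimension $n$, embedded in an affine space $P$. Let $\nu:\bar X\to X$ be the normalization and write $K_{\bar X}+\bar\Delta=\nu^*(K_X+\Delta)$. The lc centers of $(X,\Delta)$ are the images of those of $(\bar X,\bar\Delta)$.

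\subsection{The stratification by lc centers}

Let $\cZ$ be the set of lc centers of $(X,\Delta)$. By \cite[1.2]{Fuj14} they are the strata of a quasi-log canonical structure on $X$. Hence an intersection of lc centers is a union of lc centers, every union of lc centers is seminormal, and every $Z^\circ$ is normal \cite[\S4]{Amb03}, \cite[Chapter 6]{Fuj17}. We use the notation of \S\ref{ssec:tame}, and define $\bar W_k\subseteq\bar X$ in the same way as $W_k$.

\begin{lem}\label{lem:preimage}
$\nu^{-1}(W_k)=\bar W_k$.
\end{lem}

\begin{proof}
For a closed point of an lc pair, let $\delta$ be the dimension of the smallest lc center containing it. We must show that $\delta$ is constant on the fibers of $\nu$. Let $\mu:C^\nu\to\bar X$ be the normalization of the conductor, equipped with the different, and let $\iota$ be its gluing involution. The fibers of $\nu$ are the classes of the equivalence relation generated by $\mu(c)\sim\mu(\iota c)$, and $\iota$ preserves the different \cite[5.3, 5.12]{Kol13}. By adjunction \cite[4.42]{Kol13}, $\mu$ maps lc centers onto lc centers, and the preimage of an lc center is a union of lc centers. Thus $\delta(\mu(c))=\delta(c)=\delta(\iota c)=\delta(\mu(\iota c))$.
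\end{proof}

By a \emph{dlt model} we mean a projective crepant birational morphism from a $\bQ$-factorial dlt pair, all of whose exceptional divisors have coefficient $1$. It exists, and may be chosen to extract any given finite set of lc places \cite[\S1.4]{Kol13}.

\begin{lem}\label{lem:model}
There is a dlt model $(X',B')\to(\bar X,\bar\Delta)$ such that for every $k<n$ the preimage of $W_k$ is a union of components of $\rdown{B'}$.
\end{lem}

\begin{proof}
Let $(V,\Xi)$ be a quasi-projective lc pair and $W$ a nowhere dense union of lc centers. We claim that there is a projective birational morphism $g:V'\to V$ from a normal variety, an isomorphism outside $W$, such that $g^{-1}(W)$ is the support of an effective $\bQ$-Cartier divisor whose components are lc places.

Take a dlt model $\psi:(V_1,\Xi_1)\to V$ on which every component of $W$ is the image of a component of $\rdown{\Xi_1}$. Let $G$ be the sum of the components of $\rdown{\Xi_1}$ that map into $W$. Since $(V_1,\Xi_1)$ is lc and $K_{V_1}+\Xi_1\sim_{\bQ,\psi}0$, the pair $(V_1,\Xi_1-G)$ has a good minimal model over $V$ by \cite[1.1]{Bir12} or \cite[1.6]{HX13}. Let $g:V'\to V$ be its relative log canonical model and $G'$ the image of $G$. Then $-G'$ is $g$-ample, and $g_*\sO_{V'}(-lG')=\psi_*\sO_{V_1}(-lG)$ for sufficiently divisible $l$. This is an ideal with zero set $W$. Hence $g$ is an isomorphism outside $W$ and $g(G')=W$. The fibers of $g$ are connected and every contracted curve lies in $G'$, so $g^{-1}(W)=\supp G'$. This proves the claim.

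Put $X^{(-1)}=\bar X$. For $k=0,\dots,n-1$ obtain $X^{(k)}\to X^{(k-1)}$ by applying the claim to the preimage of $\bar W_k$. This is allowed: by induction $X^{(k-1)}\to\bar X$ is an isomorphism outside $\bar W_{k-1}$, and the preimage of $\bar W_{k-1}$ is a union of divisors that are lc places. So the crepant boundary on $X^{(k-1)}$ is effective, and the preimage of $\bar W_k$ is a union of lc centers.

Let $(X',B')$ be a dlt model of $X^{(n-1)}$. It is also a dlt model of $\bar X$. By Lemma \ref{lem:preimage} the preimage of $W_k$ is the support of the pull-back of an effective $\bQ$-Cartier divisor on $X^{(k)}$. So it is a divisor. Each of its components is exceptional over $\bar X$ or is the strict transform of an lc center, and hence lies in $\rdown{B'}$.
\end{proof}

\subsection{Local systems of rank one}

Let $0\leq\Delta'\leq\Delta$, and let $D$ be a Weil divisor with no component in $\Sing X$. Assume that
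$$m(\Delta'-D)=\dv(u),$$
where $m>0$ and $u$ is a rational function that is a unit at the generic points of the conductor. Let $\bK=\bQ(e^{2\pi i/m})$.

Wherever $u$ is locally a unit times an $m$-th power, the equation $t^m=u$ defines an \'etale cyclic cover. Let $\sV$ be the eigensummand of the direct image of its constant sheaf that corresponds to the character of $t$. It is a variation of Hodge structure of rank one and type $(0,0)$.

Let $Y$ be smooth and proper birational over $\bar X$, and let $g:Y\to X$ be the induced map. Write
$$\tfrac1m\dv_Y(u)=\Theta-L,\qquad\text{with $L$ integral and $\rdown\Theta=0$.}$$
Then $L\sim_\bQ\Theta$, and $\sV$ is defined on $Y\setminus\supp\Theta$. We extend it by zero to $Y$.

\begin{lem}\label{lem:snc}
Let $\Lambda,\Gamma$ be reduced divisors on $Y$. Assume that $\Theta+\Lambda+\Gamma$ has snc support and that no two of the summands have a common component. Let $S$ be a stratum of $\Lambda$.
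\begin{enumerate}
\item $g_*\sV_{S\setminus\Gamma}$ is effective and $\Phi(g_*\sV_{S\setminus\Gamma})\simeq Rg_*\sO_S(-L-\Gamma)$, compatibly with decreasing $\Gamma$.
\item Each constituent of $g_*\sV_{S\setminus\Gamma}$ is a constituent of $g_*\sV_T$ for a stratum $T\subseteq S$ of $\Lambda+\Gamma$.
\item $g_*\sV_S$ is a direct sum of shifts of simple objects. The non-null ones have support $g(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The bundle $\sO_Y(-L)\cdot t$ is Deligne's extension of $\sV$, and its residues are the coefficients of $\Theta$. So $\sO_S(-L-\Gamma)\cdot t$ is the extension with residues in $(0,1]$ along $\Sigma_S=\supp(\Theta+\Gamma)|_S$. By \cite[3.11]{Sai90} the filtered de Rham complex of $\sV_{S\setminus\Gamma}$ is $\Omega_S^\bullet(\log\Sigma_S)(-L-\Gamma)$ with the stupid filtration. Now push forward.

(2) $\sV_{S\setminus\Gamma}$ has a finite resolution by direct sums of the $\sV_T$.

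(3) The monodromy around each component of $\Theta|_S$ is non-trivial, so $\sV_S[\dim S]$ is an intermediate extension. It is therefore pure, and the decomposition theorem applies. If $A$ is a non-null simple summand, then $\bD\Phi(A)$ is a non-zero direct summand of some $R^qg_*\omega_S(L)$. As $L|_S\sim_\bQ\Theta|_S$, Theorem \ref{thm:AF} shows that its support is $g(S)$.
\end{proof}

\subsection{An admissible set}

Fix $(X',B')$ as in Lemma \ref{lem:model}. Choose a log resolution $\eta:\wt X\to X'$ all of whose exceptional divisors have discrepancy $>-1$ \cite[2.44]{KM98}. Let $f:\wt X\to X$ be the induced map, and write $K_{\wt X}+B=\eta^*(K_{X'}+B')$. Let $E$ be the sum of the components of $B$ with coefficient $1$. No stratum of $E$ lies in $\Exc(\eta)$. The images of the strata of $E$ are exactly the lc centers, both in $\bar X$ and in $X$.

Define $\Theta$ and $L$ on $\wt X$ as above. Since $\Delta'\leq\Delta$ and the divisors exceptional over $\bar X$ have coefficient $1$ in $B'$, we have
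$$\eta_*\Theta\leq B'.$$
In particular $\Theta$ is supported on the snc divisor $\Exc(\eta)\cup\supp\eta_*^{-1}B'$. Let $E^0$ be the sum of the components of $E$ that do not appear in $\Theta$, and put
$$H=\rup{\Theta-B}+E^0.$$
The coefficients of $\Theta-B$ equal $-1$ along $E^0$ and are $>-1$ elsewhere. They are $\leq0$ along non-exceptional divisors. So $H$ is effective and $\eta$-exceptional. Moreover,
\begin{equation}\tag{$\star$}
H-L\sim_{\bQ,f}K_{\wt X}+\{B-\Theta\}+E^0,
\end{equation}
and the fractional part $\{B-\Theta\}$ has no component in $E^0$.

The proof of the next lemma uses the splitting argument of \cite{Kov00}; compare the proof of \cite[6.3]{Kov11} and \cite[\S3.1]{AH12}.

\begin{lem}\label{lem:key}
Let $G'\leq\rdown{B'}$ be reduced and $G=\supp\eta^*G'$. Let $G^0$ be the sum of the components of $G$ that do not appear in $\Theta$, and $\Gamma$ the sum of the common components of $G$ and $E^0$. Then for every stratum $S$ of $E^0-\Gamma$, the inclusions
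$$\sO_S(-L-G^0)\subseteq\sO_S(-L-\Gamma)\subseteq\sO_S(H-L-\Gamma)$$
become isomorphisms after applying $R\eta_*$.
\end{lem}

\begin{proof}
The stratum $S$ is a connected component of a transversal intersection of components of $E^0-\Gamma$. By the Koszul resolution of this intersection, it suffices to prove the statement for the inclusions $\sL_1\subseteq\sL_2\subseteq\sL_3$, where
\begin{gather*}
\sL_1=\sO_{\wt X}(-L-\Lambda-G^0),\qquad\sL_2=\sO_{\wt X}(-L-\Lambda-\Gamma),\\
\sL_3=\sO_{\wt X}(H-L-\Lambda-\Gamma),
\end{gather*}
and $\Lambda\leq E^0-\Gamma$ is any reduced divisor. Fix a rational number $0<\varepsilon\ll1$.

First, $\eta_*\sL_1=\eta_*\sL_3$. Let $s$ be a rational function that is a section of $\eta_*\sL_3$ over some open set, and put
$$Q=\dv(s)+\Theta-L=\tfrac1m\dv(s^mu).$$
Since $H$ is exceptional, $\eta_*Q\geq\eta_*(\Theta+\Lambda+\Gamma)\geq\varepsilon G'$. Hence $Q=\eta^*\eta_*Q\geq\varepsilon\eta^*G'$. So $Q$ is effective, and its coefficients along $\Lambda+G^0$ are positive. These coefficients are integers, so $\dv(s)-L=\rdown Q\geq\Lambda+G^0$. Thus $s$ is a section of $\eta_*\sL_1$.

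Next, $R^q\eta_*\sL_3=0$ for $q>0$ by $(\star)$ and Theorem \ref{thm:AF}. So for $a=1,2$ the composite $\eta_*\sL_a\to R\eta_*\sL_a\to R\eta_*\sL_3$ is an isomorphism. Therefore $R\eta_*\sL_a\simeq\eta_*\sL_a\oplus\mathsf C_a$ for a complex $\mathsf C_a$ that is generically zero.

Finally, $\sL_1^{-1}$ and $\sL_2^{-1}$ are $\bQ$-linearly equivalent over $X'$ to
$$\Theta+\Lambda+G^0-\varepsilon\eta^*G'\qquad\text{and}\qquad\Theta+\Lambda+\Gamma.$$
These divisors have snc support and coefficients in $[0,1]$. Their round-downs are $\Lambda$ and $\Lambda+\Gamma$, which are contained in $E$. By duality and Theorem \ref{thm:AF},
$$\bD R\eta_*\sL_a\simeq\eta_*(\omega_{\wt X}\otimes\sL_a^{-1})[n].$$
This is a shifted torsion-free sheaf. So its generically zero summand $\bD\mathsf C_a$ vanishes, and $\mathsf C_a=0$.
\end{proof}

\begin{prop}\label{prop:admissible}
Let $\cA$ be the set of non-null constituents of the complexes $f_*\sV_S$, where $S$ runs over the strata of $E^0$. Then $\cA$ is admissible.
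\end{prop}

\begin{proof}
Let $A$ be a non-null constituent of $f_*\sV_S$. By Lemma \ref{lem:snc} it is effective, it is a direct summand up to shift, and its support is the lc center $Z=f(S)$. This proves (a).

Let $d=\dim Z$, and let $G'$ be the preimage of $W_{d-1}$ in $X'$. By Lemma \ref{lem:model} we may apply Lemma \ref{lem:key} to $G'$. In its notation $G=f^{-1}(W_{d-1})$. Since $S\not\subseteq G$, it is a stratum of $E^0-\Gamma$. Up to shift, $A_{Z^\circ}$ is a direct summand of
$$(f_*\sV_S)_{Z^\circ}=f_*\sV_{S\setminus G}=f_*\sV_{S\setminus G^0}.$$
By Lemmas \ref{lem:snc}(1) and \ref{lem:key}, the cone of $f_*\sV_{S\setminus G^0}\to f_*\sV_{S\setminus\Gamma}$ is null. So these two complexes have the same non-null constituents. Those of the second belong to $\cA$ by Lemma \ref{lem:snc}(2). This proves (b).

By the same lemmas, $\Phi(A_{Z^\circ})$ is up to shift a direct summand of $Rf_*\sO_S(H-L-\Gamma)$. Let $\Lambda_S$ be the sum of the components of $E^0$ containing $S$. By $(\star)$ and adjunction,
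$$(H-L-\Gamma)|_S\sim_{\bQ,f}K_S+\bigl(\{B-\Theta\}+E^0-\Gamma-\Lambda_S\bigr)|_S.$$
By Theorem \ref{thm:AF}, every associated point of a cohomology sheaf of $\Phi(A_{Z^\circ})$ is the generic point of $f(T)$ for a stratum $T\subseteq S$ of $E^0-\Gamma$. The divisors $G$ and $E^0-\Gamma$ have no common component and their sum is snc, so $T\not\subseteq G$. Thus $f(T)\subseteq Z$ is an lc center that is not contained in $W_{d-1}$. Hence $f(T)=Z$, which proves (c).
\end{proof}

\begin{cor}\label{cor:IC}
Let $\bar Z$ be an lc center of $(\bar X,\bar\Delta)$ at whose generic point $u$ is a unit times an $m$-th power. Let $I(\bar Z)$ be the intermediate extension of $\nu_*(\sV|_{\bar Z})[\dim\bar Z]$ from a small dense open subset of $\nu(\bar Z)$. Then $I(\bar Z)$ is tame.
\end{cor}

\begin{proof}
Choose a stratum $S$ of $E$ with image $\bar Z$. Over the generic point of $\bar Z$ we have $\Theta=0$, so $S$ is a stratum of $E^0$. Over a dense open subset of $\bar Z$ the map $S\to\bar Z$ is smooth and $\sV_S$ is the pull-back of $\sV|_{\bar Z}$. There $\sV|_{\bar Z}$ is a direct summand of the direct image of $\sV_S$. So the constituents of $I(\bar Z)$ are among those of $f_*\sV_S$.
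\end{proof}

\section{Main theorem}

\begin{defn}\label{def:setting}
Let $(X,\Delta)$ be an slc pair and $0\leq\Delta'\leq\Delta$. Let $D$ be a Weil divisor with no component in $\Sing X$ such that $D-\Delta'$ is $\bQ$-Cartier. A \emph{log resolution} $\phi:Y\to X$ of $(X,\Delta')$ is a log resolution of $\bar X$ and the preimage of $\Delta'$, composed with $\nu$. For such a $\phi$ put
\begin{equation}\label{eq:DY}
D_Y=\rup{\phi^*(D-\Delta')}+\phi_*^{-1}\rdown{\Delta'}.
\end{equation}
This is the divisor used in \cite{Kol11}. If $D=\Delta'$, it is the strict transform of $D$.
\end{defn}

\begin{thm}\label{thm:main}
In the setting of Definition \ref{def:setting}, every derived center of each of the following is an lc center of $(X,\Delta)$:
\begin{enumerate}
\item $R\phi_*\sO_Y(-D_Y)$, for any log resolution $\phi$ of $(X,\Delta')$;
\item $\sO_X(-D)$;
\item $\sI_{V'\subseteq V}$, for any reduced unions of lc centers $V'\subseteq V$, where $V'$ may be empty.
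\end{enumerate}
\end{thm}

\begin{proof}
The statement is local, so we may assume that we are in the situation of \S\ref{sec:slc}. By Proposition \ref{prop:tame}(3) it suffices to write each object as $\Phi(M)$ with $M$ tame.

(1) Define $\Theta$ and $L$ on $Y$, and let $\Gamma=\phi_*^{-1}\rdown{\Delta'}$. Then $D_Y=L+\Gamma$. By Lemma \ref{lem:snc}(1), the effective complex $M_1=\phi_*\sV_{Y\setminus\Gamma}$ satisfies $\Phi(M_1)\simeq R\phi_*\sO_Y(-D_Y)$. By Lemma \ref{lem:snc}(2) it remains to show that $\phi_*\sV_T$ is tame for every stratum $T$ of $\Gamma$.

At the generic point of $T$ the map $Y\to\bar X$ is an isomorphism and $\Theta=0$. So $T$ maps birationally onto an lc center $\bar Z$ to which Corollary \ref{cor:IC} applies. By Lemma \ref{lem:snc}(3) the non-null constituents of $\phi_*\sV_T$ have support $\nu(\bar Z)$. Restricting to a dense open subset shows that they are constituents of $I(\bar Z)$. Hence $\phi_*\sV_T$ is tame.

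(2) Let $\bar D$ be the preimage of $D$ on $\bar X$. If $s$ is a local section of $\sO_{\bar X}(-\bar D)$, then $s^mu$ is regular. So $\dv_Y(s)-L=\rdown{\frac1m\dv_Y(s^mu)}$ is effective, and the exceptional divisors impose no condition on $s$. Thus $\phi_*\sO_Y(-D_Y)=\nu_*\sO_{\bar X}(-\bar D)$. By Proposition \ref{prop:tame}(2), $\bar M=\cH^0(M_1)$ is tame and
$$\Phi(\bar M)\simeq\nu_*\sO_{\bar X}(-\bar D).$$
If $X$ is normal we are done.

Otherwise let $C\subset X$ and $\bar C\subset\bar X$ be the conductors. Choose an open subset $j:U\to X$ containing the generic points of $C$, such that $U$ has only double normal crossings, $U$ misses $D$ and $\Delta'$, and $\phi=\nu$ over $U$. Over $U$ we have $\bar M=\nu_*\nu^*\sV$, and $\bar C\to C$ is an \'etale double cover. Let $\mathscr W$ be the anti-invariant summand of $\nu_*(\sV|_{\bar C})$ on $C\cap U$. Restriction to $\bar C$ followed by projection gives a map $\bar M|_U\to\mathscr W$. The induced map on $\Phi$ is again restriction followed by projection, so its kernel is $\sO_U\subset\nu_*\sO_{\bar X}|_U$.

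Let $I$ be the intermediate extension of $\mathscr W[n-1]$. The components of $\bar C$ are lc centers, so $I$ is tame by Corollary \ref{cor:IC}. By Proposition \ref{prop:tame}(2),
$$N=\cH^{1-n}(I)=\cH^0(j_*\mathscr W)$$
is tame and $\Phi(N)=h^{1-n}\Phi(I)$. This is the top deficiency module of the $(n-1)$-dimensional sheaf $\bD\Phi(I)$. So its associated points are generic points of $C$.

By adjunction, $\bar M|_U\to\mathscr W$ extends to a map $\bar M\to N$. Let $M_2$ be its kernel for the constructible t-structure. By Proposition \ref{prop:tame}(2) applied to the cone, $M_2$ is tame and $\Phi(M_2)=\ker(\Phi(\bar M)\to\Phi(N))$. This kernel consists of the sections of $\nu_*\sO_{\bar X}(-\bar D)$ that lie in $\sO_X$ at the generic points of $C$. Since $\sO_X(-D)$ is $S_2$, the kernel equals $\sO_X(-D)$.

(3) Take $D=\Delta'=0$ and $u=m=1$. Let $Z=\nu(\bar Z)$ be an lc center of dimension $d$. The intersection complex $\IC_Z$ is a direct summand of $I(\bar Z)$, so it is tame. Since $Z^\circ$ is normal, the natural map $\bQ_Z[d]\to\IC_Z$ induces an isomorphism $\bQ_{Z^\circ}\simeq\cH^{-d}(\IC_Z)_{Z^\circ}$. So $\bQ_{Z^\circ}$ is tame by Proposition \ref{prop:tame}. Taking extensions, we see that all terms of
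$$0\to\bQ_{V\setminus V'}\to\bQ_V\to\bQ_{V'}\to0$$
are tame. By Proposition \ref{prop:tame}(2), $\Phi$ takes this to an exact sequence of sheaves.

By \cite{Sai00}, $\Phi(\bQ_V)$ is the Du Bois complex $\underline\Omega^0_V$, and its zeroth cohomology sheaf is the structure sheaf of the seminormalization. As $V$ and $V'$ are seminormal, $\Phi(\bQ_{V\setminus V'})$ is the kernel of a surjection $\sO_V\to\sO_{V'}$. So it is $\sI_{V'\subseteq V}$.
\end{proof}

\begin{rem}
In particular, if $(X,\Delta)$ is lc and $D\leq\rdown\Delta$ is reduced, then the irrational centers of $(X,D)$ relative to \emph{every} log resolution are lc centers. In \cite[6.3]{Kov11} this is shown for $D=\rdown\Delta$ and one suitable resolution.
\end{rem}

\section{Applications to depth}

\begin{cor}\label{cor:depth}
Let $\sF$ be a sheaf that is a descendant of one of the objects in Theorem \ref{thm:main}. Let $x\in X$, and let $Z=\overline{\{z\}}$ be the smallest lc center containing $x$. Then
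$$\depth_x\sF=\depth_z\sF+\codim_Zx.$$
In particular,
\begin{align}
\depth_x\sO_X(-D)&\geq\min(2+\codim_Zx,\ \codim_Xx),\label{eq:b1}\\
\depth_xR^q\phi_*\sO_Y(-D_Y)&\geq\codim_Zx\qquad\text{for all $q$,}\label{eq:b2}
\end{align}
and $\sO_X(-D)$ is Cohen--Macaulay at $x$ if and only if it is so at $z$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} the support of $h^{-i}(\bD\sF)$ is a union of lc centers. So it contains $x$ if and only if it contains $z$. The equality follows from \eqref{eq:depth}. For \eqref{eq:b1} use that $\sO_X(-D)$ is $S_2$.
\end{proof}

\begin{rem}
Suppose that $X$ is normal, $D=\Delta'$ and $\codim_Xz\geq3$. By Theorem \ref{thm:general}(2), equality holds in \eqref{eq:b1} exactly when $z$ is an associated point of $R^1\phi_*\sO_Y(-D_Y)$.

For example, let $X$ be the product of $\bA^d$ with a cone over an abelian variety of dimension $g\geq2$, and let $D=\Delta=0$. Along $Z=\bA^d\times\{\text{vertex}\}$, equality holds in \eqref{eq:b1}, and it holds in \eqref{eq:b2} for $1\leq q\leq g$.
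\end{rem}

For ideal sheaves of unions of lc centers, the depth is determined by the mixed Hodge structures at finitely many points. The formula below is an analogue of Hochster's formula for Stanley--Reisner rings \cite{Hoc77}. For isolated centers compare \cite{Cho13}. The relation between the depth of $\underline\Omega^0_X$ and the lowest Hodge pieces of local cohomology modules is known; see \cite{DW26} and the references there. What we add is that only the lc centers need to be tested.

\begin{cor}\label{cor:hochster}
Let $V'\subseteq V$ be unions of lc centers of an slc pair. For each lc center $Z$ choose a general closed point $y\in Z$ and put
$$H^i(Z)=H^i\bigl(i_y^!\,\bQ_{V\setminus V'}\bigr),$$
the local cohomology of the pair $(V,V')$ at $y$. Then for every $x\in V$,
$$\depth_x\sI_{V'\subseteq V}+\dim x=\inf\bigl\{i\bigm|\gr_F^{\dim Z}H^{i+\dim Z}(Z)\neq0\text{ for some lc center }Z\ni x\bigr\}.$$
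\end{cor}

\begin{proof}
We may assume that $X$ is affine. Let $M=\bQ_{V\setminus V'}$. Call a constituent of $M$ \emph{relevant} if it is non-null and its support contains $x$. By \eqref{eq:depth} and Lemma \ref{lem:hodge}(1) and (2), the left-hand side is the infimum $t$ of those $i$ for which $\pH^i(M)$ has a relevant constituent.

For an lc center $Z\ni x$ of dimension $d$ put $\rho_Z(N)=\gr_F^d(i_y^!N)[d]$. Let $A$ be a constituent of $M$, and let $i_Z$ be the embedding of $Z$. The complex $i_Z^!A$ lies in perverse degrees $\geq0$ and is smooth near $y$. Hence $i_y^!A\simeq i_y^*i_Z^!A(-d)[-2d]$, and $\rho_Z(A)\simeq\sigma_y(i_Z^!A)[-d]$ lies in degrees $\geq0$. It vanishes if $A$ is null, by Lemma \ref{lem:hodge}(3), and also if $Z\not\subseteq\supp A$. So it vanishes unless $A$ is relevant. Therefore $h^i\rho_Z(M)=0$ for $i<t$, and if $t<\infty$ then $h^t\rho_Z(M)=h^0\rho_Z(\pH^tM)$.

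Assume $t<\infty$. In an increasing composition series of $\pH^t(M)$, let $A$ be the first relevant factor. Its support $Z$ is an lc center because $M$ is tame. The earlier factors are killed by $\rho_Z$, and $h^0\rho_Z$ is left exact. So $h^0\rho_Z(\pH^tM)$ contains $h^0\rho_Z(A)$, which is non-zero by Lemma \ref{lem:hodge}(2).
\end{proof}

Koll\'ar and Kov\'acs \cite{KK20} proved, over an arbitrary base, that the deficiency modules of the structure sheaf are flat in locally stable families. Over a curve, Theorem \ref{thm:main} extends this to all descendants.

\begin{cor}\label{cor:flat}
In the setting of Definition \ref{def:setting}, let $g:X\to T$ be a flat morphism to a smooth connected curve such that $(X,\Delta+X_t)$ is slc for every closed point $t\in T$. Let $\sF$ be a sheaf that is a descendant of one of the objects in Theorem \ref{thm:main}. Then $\sF$ is flat over $T$ and
$$h^{-i}\bigl(\bD(\sF|_{X_t})\bigr)\simeq h^{-i-1}(\bD\sF)|_{X_t}\qquad\text{for all $i$ and $t$.}$$
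In particular, the iterated deficiency modules of the sheaves $\sO_{X_t}$ form flat families. If $g$ is proper, then the minimal depth of each of them at closed points is independent of $t$.
\end{cor}

\begin{proof}
No lc center of $(X,\Delta)$ lies in a fiber. By Theorem \ref{thm:main}, $\sF$ and all its deficiency modules are therefore flat over $T$. Dualizing the sequence $0\to\sF(-X_t)\to\sF\to\sF|_{X_t}\to0$ gives the isomorphism, and the argument can be iterated. If $g$ is proper, then a flat sheaf vanishes on one fiber if and only if it vanishes on all fibers. The last claim now follows from \eqref{eq:depth}.
\end{proof}

\end{document}
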